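# Landauer formula for phonon heat conduction across anharmonic systems: energy transmittance, transmission coefficients and a sharp bound on the conductance

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a harmonic system, the energy transmittance $\mathcal T(\omega)$ in the Landauer formula is fixed by the transmission coefficient $\tau(\omega)$ of plane waves and cannot exceed the number of channels. In this paper we consider a system with an arbitrary anharmonic potential, connected to harmonic reservoirs of any geometry. Assuming a regular steady state, we show that the Landauer formula remains exact at any temperature difference, with $\mathcal T$ given by the fraction of the energy of a weak wave that crosses the system. The amplitude $\tau$ gives one part of $\mathcal T$ and, with the reflection amplitudes, bounds the current on both sides. The thermal conductance obeys $0\le\kappa\le2\kappa_L\kappa_R/(\kappa_L+\kappa_R)$, where $\kappa_L,\kappa_R$ are the ballistic conductances of the reservoirs. The harmonic limit $\min(\kappa_L,\kappa_R)$ does not survive. We construct a quantum chain that conducts more than one quantum of thermal conductance through a single channel. We also construct classical chains with $\tau\to0$ and $\kappa\to2\kappa_L$, and others with $\tau\to1$ and $\kappa\to0$.

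## I. Introduction

The phonon heat current between reservoirs at temperatures $T_L$ and $T_R$ is commonly written in the Landauer form

$$J=\int_0^\infty\frac{d\omega}{2\pi}\,\hbar\omega\,\mathcal T(\omega)\,[f(\omega,T_L)-f(\omega,T_R)],\tag{1}$$

where $f$ is the Bose function. For harmonic systems this is exact, and $\mathcal T$ is known in terms of Green's functions [1]. Das and Dhar [2] considered a harmonic chain between two ordered chains, with spring constants $k_L,k_R$ and wave vectors $q,q'$, and proved that

$$\mathcal T(\omega)=|\tau(\omega)|^2\,\frac{k_R\sin q'}{k_L\sin q}.\tag{2}$$

This is the phonon version of the Fisher–Lee relation [3]. Its multichannel forms are now well developed [4,5]; see also the recent commentary [6]. In the normalization of Eq. (1), a perfect channel carries the quantum of thermal conductance $\pi k_B^2T/6\hbar$ [7]. The prefactor printed in Ref. [2] is twice ours, which is unrelated to the factor of two found below.

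All these results need a quadratic Hamiltonian. For anharmonic systems the current can be expressed through interacting Green's functions [8] or force–velocity correlations [9], but the resulting effective transmittance is not identified with the transmission of a wave. Landauer-type formulas have also been obtained for interacting electrons in linear response [10]. It is usually taken for granted that, even with inelastic scattering, an interface cannot conduct better than the poorer of the two ballistic leads. This is the maximum transmission limit [11].

Here we remove the restriction to harmonic systems, and obtain three results.

(i) Equation (1) holds for any potential, with $\mathcal T$ determined by a wave scattering experiment [Eqs. (14) and (16)]. The transmission and reflection amplitudes alone bound $J$ from above and below [Eq. (11)]. Both statements reduce to Eq. (2) for a harmonic chain.

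(ii) The linear conductance of any such system satisfies

$$0\le\kappa\le\frac{2\kappa_L\kappa_R}{\kappa_L+\kappa_R}<2\min(\kappa_L,\kappa_R).\tag{3}$$

(iii) The maximum transmission limit is false, and the factor 2 in Eq. (3) cannot be lowered.

We use the input–output description of the reservoirs [12] and standard properties of Gaussian states [13]. The scattering matrix in Eq. (9) has the familiar form, and we derive it only for completeness. To our knowledge (i)–(iii) are new. Counterparts of Eq. (3) in other settings are discussed at the end.

The paper is arranged as follows. Section II defines the model and states our assumption about the steady state. Section III treats the transmission of a weak wave. In Sec. IV we derive the Landauer formula and Eq. (3). Section V contains the examples and Sec. VI a discussion.

## II. Anharmonic system connected to harmonic baths

The system has coordinates $X=(x_1,\dots,x_N)^T$, in any number of dimensions, and the full Hamiltonian is

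$$\mathcal H=\sum_{l=1}^N\frac{p_l^2}{2m_l}+V(X)+\mathcal H_L+\mathcal H_R-X^T\xi .\tag{4}$$

The potential $V$ is arbitrary, subject to stability. The reservoirs $\mathcal H_L,\mathcal H_R$ are infinite harmonic networks with continuous spectra. A localized mode of a reservoir can be counted as part of the system. The force $\xi$ is linear in the reservoir displacements.

Let $\Gamma_{L,R}=\mathrm{Im}\,\Sigma^+_{L,R}$, where $\Sigma^+_{L,R}(\omega)$ are the usual reservoir self-energies [1,2]. For $\omega>0$ these matrices are real and non-negative. We can therefore write $\Gamma_L=W_LW_L^T$ and $\Gamma_R=W_RW_R^T$, where $W_{L,R}$ are real and have $n_{L,R}(\omega)=\mathrm{rank}\,\Gamma_{L,R}$ columns. Each column defines a channel $\mu$. For a periodic lead there are at most as many channels as incoming propagating modes. With $W=(W_L,W_R)$, the normal modes of the isolated reservoirs can be chosen so that

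$$\xi=\sqrt{\hbar/\pi}\int_0^\infty d\omega\,W(\omega)\,[a(\omega,t)+a^\dagger(\omega,t)],\qquad[a_\mu(\omega,t),a^\dagger_\nu(\omega',t)]=\delta_{\mu\nu}\delta(\omega-\omega').\tag{5}$$

All other reservoir modes decouple.

**Incoming and outgoing modes:** The equation of motion is $\partial_ta=-i\omega a+i(\pi\hbar)^{-1/2}W^TX(t)$. Let $a(\omega)$ and $b(\omega)$ be the limits of $e^{i\omega t}a(\omega,t)$ in the distant past and the distant future. Then

$$b(\omega)=a(\omega)+\frac{i}{\sqrt{\pi\hbar}}\,W^T(\omega)\int dt\,e^{i\omega t}X(t).\tag{6}$$

The incoming modes are in a Gaussian state with occupations $f_\mu(\omega)$, equal to $f_L=f(\omega,T_L)$ or $f_R=f(\omega,T_R)$.

**Expression for the heat current:** For a real weight $\phi_\mu(\omega)$ we define the incoming energy flux

$$I^{\rm in}_\phi(t)=\sum_\mu\int\frac{d\omega\,d\omega'}{2\pi}\,\hbar\sqrt{\omega\omega'}\;\frac{\phi_\mu(\omega)+\phi_\mu(\omega')}{2}\,a_\mu^\dagger(\omega)a_\mu(\omega')\,e^{i(\omega-\omega')t}.\tag{7}$$

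Its time integral is $\sum_\mu\int d\omega\,\hbar\omega\,\phi_\mu a^\dagger_\mu a_\mu$. The outgoing flux $I^{\rm out}_\phi$ is defined with $b$ in place of $a$. A subscript $L$ means $\phi=1$ on the left channels and $\phi=0$ on the right ones, and conversely for $R$. The energy lost per unit time by the left reservoir, and gained by the right one, is

$$J=\langle I_L^{\rm in}\rangle-\langle I_L^{\rm out}\rangle=\langle I_R^{\rm out}\rangle-\langle I_R^{\rm in}\rangle.\tag{8}$$

**Assumption on the steady state:** We make the assumptions usual in transport theory.

- The system reaches a unique stationary state, determined by the incoming modes, in which it does not accumulate energy. For $T_L=T_R$ this is the equilibrium state.
- Stationary averages depend smoothly on the occupations and on weak coherent displacements of the incoming modes.
- Connected correlations of the fluxes are integrable in time.

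Convergence to a steady state has been proved for particular anharmonic models [14,15], but we do not prove these properties in general. No expansion in the anharmonicity or in the coupling is made in Secs. III and IV.

## III. Scattering states and transmission coefficients

We superpose a weak wave on the thermal phonons by the displacement $a(\omega)\to a(\omega)+\alpha(\omega)$. The wave carries the energy $\sum_\mu\int d\omega\,\hbar\omega|\alpha_\mu|^2$. One can ask how much of its amplitude is transmitted, and how much of its energy. For an anharmonic system these are different questions.

### A. Transmission of the amplitude

By Eq. (5), the displacement acts on the system as the external force $\sqrt{\hbar/\pi}\int d\omega\,W\alpha\,e^{-i\omega t}+{\rm c.c.}$ Let $G^+(\omega)$ be the exact retarded Green's function of $X$ in the steady state. To first order in $\alpha$, the Fourier transform of $\langle X(t)\rangle$ is $2\pi\sqrt{\hbar/\pi}\,G^+W\alpha$. Equation (6) then gives $\langle b\rangle=S\alpha$, with

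$$S(\omega)=1+2i\,W^TG^+W,\qquad{\rm Tr}\,S_{RL}S_{RL}^\dagger=4\,{\rm Tr}\,[\Gamma_RG^+\Gamma_LG^{+\dagger}].\tag{9}$$

In a chain, a plane wave of amplitude $A$ carries the flux $\frac12k\omega\sin q\,|A|^2$. For one-dimensional reservoirs $|S_{RL}|^2$ is therefore the right side of Eq. (2), where $\tau$ is now the thermally averaged transmitted amplitude.

**Bounds on the current:** In the Gaussian state any operator $O$ satisfies $\langle a_\mu^\dagger(\omega)O\rangle=f_\mu(\omega)\langle[O,a_\mu^\dagger(\omega)]\rangle$. This follows by moving $a^\dagger$ through the density matrix inside the trace. The commutator is the derivative of $O$ with respect to $\alpha_\mu(\omega)$, so that

$$\langle a_\mu^\dagger(\omega)b_\nu(\omega')\rangle=f_\mu S_{\nu\mu}\,\delta(\omega-\omega').$$

Hence the remainder $b'=b-Sa$ obeys $\langle a^\dagger b'\rangle=0$. The occupation matrix of the outgoing modes is then

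$$n^{\rm out}(\omega)=S\,{\rm diag}(f_\mu)\,S^\dagger+n'(\omega),\qquad n'\ge0,\tag{10}$$

where $n'$ is the occupation matrix of $b'$. Dropping $n'$ from each of the two expressions in Eq. (8), we get

$$\begin{aligned}J&\ge\int\frac{d\omega}{2\pi}\,\hbar\omega\left[f_L\,{\rm Tr}\,S_{RL}S_{RL}^\dagger-f_R\,{\rm Tr}\,(1-S_{RR}S_{RR}^\dagger)\right],\\J&\le\int\frac{d\omega}{2\pi}\,\hbar\omega\left[f_L\,{\rm Tr}\,(1-S_{LL}S_{LL}^\dagger)-f_R\,{\rm Tr}\,S_{LR}S_{LR}^\dagger\right].\end{aligned}\tag{11}$$

These hold at any temperature difference, with $S$ evaluated in the steady state. If $S$ is unitary, as it is for a harmonic system, the two bounds coincide and give Eqs. (1) and (2). For $T_R=0$, the first line shows that using Eq. (2) in Eq. (1) can never overestimate the current.

### B. Transmission of the energy

Let the wave be incident in a left channel $\mu$, and average over its overall phase. To second order, the flux into the right reservoir changes by

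$$\delta\langle I_R^{\rm out}(t)\rangle=\int d\omega\,d\omega'\,\alpha^*(\omega)\,M_\mu(\omega,\omega')\,\alpha(\omega')\,e^{i(\omega-\omega')t},\tag{12}$$

where $M_\mu(\omega,\omega')=\langle[a_\mu(\omega),[I_R^{\rm out}(0),a^\dagger_\mu(\omega')]]\rangle$. The time dependence follows from stationarity. Integrating over $t$, the extra energy received by the right reservoir is $\int d\omega\,\hbar\omega\,\theta_\mu|\alpha|^2$, with

$$\theta_\mu(\omega)=\frac{2\pi}{\hbar\omega}\,M_\mu(\omega,\omega).\tag{13}$$

We call $\theta_\mu$ the energy transmission coefficient. It is the energy delivered on the far side, at all frequencies, per unit energy incident at frequency $\omega$. The remaining fraction $1-\theta_\mu$ is returned to the left reservoir. For a right channel, $\theta_\mu$ is defined with $L$ and $R$ interchanged.

Splitting $b$ into its mean $S\alpha$ and its fluctuation gives

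$$\theta_\mu(\omega)=\sum_{\nu\in R}|S_{\nu\mu}(\omega)|^2+\theta_\mu^{\rm inc}(\omega),\qquad\mu\in L.\tag{14}$$

Here $\theta^{\rm inc}_\mu$ is the change that the wave causes in the energy of the outgoing fluctuations. In a harmonic system a displacement leaves the fluctuations unchanged, so $\theta_\mu^{\rm inc}=0$.

## IV. Energy current in each mode, the Landauer formula and a bound on the conductance

**Derivation of the Landauer formula:** A Gaussian state with occupation $f_\mu+\delta f_\mu$ is obtained from the one with occupation $f_\mu$ by a random Gaussian displacement [13], with $\overline{\alpha^*(\omega)\alpha(\omega')}=\delta f_\mu(\omega)\,\delta(\omega-\omega')$. We average Eq. (12), and its counterpart for right channels, over this displacement. To first order in $\delta f$, Eq. (8) gives

$$\delta J=\int\frac{d\omega}{2\pi}\,\hbar\omega\left[\sum_{\mu\in L}\theta_\mu\,\delta f_\mu-\sum_{\mu\in R}\theta_\mu\,\delta f_\mu\right].\tag{15}$$

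Thus each mode contributes to the differential current through its energy transmission coefficient. We now raise the left temperature from $T_R$, where $J=0$, to $T_L$. Integrating Eq. (15) gives exactly Eq. (1), with

$$\mathcal T(\omega)=\frac1{f_L-f_R}\int_{T_R}^{T_L}dT\,\frac{\partial f(\omega,T)}{\partial T}\sum_{\mu\in L}\theta_\mu(\omega;T,T_R).\tag{16}$$

Here $\theta_\mu(\omega;T,T_R)$ is measured in the steady state with reservoir temperatures $T$ and $T_R$. The energy transmittance is therefore a normalized average of energy transmission coefficients. Equations (14) and (16) are the generalization of Eq. (2) to an arbitrary potential and arbitrary reservoirs.

Close to equilibrium, let $c(\omega)=(\hbar\omega/2\pi)\,\partial f/\partial T$. The conductance $\kappa=\partial J/\partial T_L$ and the ballistic conductances are

$$\kappa=\sum_{\mu\in L}\int d\omega\,c\,\theta_\mu=\sum_{\mu\in R}\int d\omega\,c\,\theta_\mu,\qquad\kappa_{L,R}=\int d\omega\,c\,n_{L,R}.\tag{17}$$

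The two forms of $\kappa$ agree because heating both reservoirs equally produces no current.

**Bound on the transmission coefficients:** For a harmonic system unitarity gives $0\le\theta_\mu\le1$, and hence $\kappa\le\min(\kappa_L,\kappa_R)$. We now find what replaces this. In equilibrium at temperature $T$, define

$$(A,B)=\frac1{2k_BT^2}\int dt\,\langle\delta A(t)\,\delta B(0)+\delta B(0)\,\delta A(t)\rangle,\qquad\|A\|^2=(A,A),$$

where $\delta A=A-\langle A\rangle$. This form is non-negative, since $\|A\|^2$ is proportional to a noise power at zero frequency.

Change the temperature of each incoming mode to $T+\epsilon\phi_\mu(\omega)$. The density matrix is then multiplied by $1+\epsilon\int dt\,\delta I^{\rm in}_\phi(t)/k_BT^2$, and this operator commutes with it. For any observable $O$ it follows that

$$\frac{d\langle O\rangle}{d\epsilon}=(I^{\rm in}_\phi,O).\tag{18}$$

Taking $O=I^{\rm in}_\phi$ gives the norm of the incoming flux. Time reversal leaves the equilibrium state invariant and maps $I^{\rm in}_\phi(t)$ to $I^{\rm out}_\phi(-t)$. The outgoing flux thus has the same norm, however strong the anharmonicity:

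$$\|I^{\rm in}_\phi\|^2=\|I^{\rm out}_\phi\|^2=\sum_\mu\int d\omega\,c\,\phi_\mu^2.\tag{19}$$

Next take $O=I_L^{\rm out}$, for which $\|O\|^2=\kappa_L$. By Eqs. (8) and (15), the left side of Eq. (18) is $\sum_\mu\int d\omega\,c\,\phi_\mu\psi_\mu$, where $\psi_\mu=1-\theta_\mu$ for left channels and $\psi_\mu=\theta_\mu$ for right channels. The Cauchy–Schwarz inequality, used as in fluctuation–response inequalities [16], gives

$$\Big(\sum_\mu\int d\omega\,c\,\phi_\mu\psi_\mu\Big)^2\le\kappa_L\sum_\mu\int d\omega\,c\,\phi_\mu^2 .$$

Since $\phi$ is arbitrary, we obtain

$$\sum_{\mu\in L}\int d\omega\,c\,(1-\theta_\mu)^2+\sum_{\mu\in R}\int d\omega\,c\,\theta_\mu^2\le\kappa_L.\tag{20}$$

The energy reflection coefficient $1-\theta_\mu$ is therefore at most one in modulus, in the mean-square sense. Its sign is not restricted.

By Eq. (17) and the Cauchy–Schwarz inequality, the two terms on the left are at least $(\kappa_L-\kappa)^2/\kappa_L$ and $\kappa^2/\kappa_R$. Hence $\kappa^2(1/\kappa_L+1/\kappa_R)\le2\kappa$, which is Eq. (3).

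We also record a special case of Eqs. (18) and (19):

$$\left|\partial\langle O\rangle/\partial T_L\right|\le\sqrt{\kappa_L}\,\|O\|.\tag{21}$$

If $\phi$ is restricted to the left channels, the argument uses nothing about the right reservoir except time-reversal invariance. Equation (21) and the bound $0\le\kappa\le2\kappa_L$ therefore hold also when the right reservoir is Ohmic or is coupled nonlinearly.

## V. Transmittance outside the harmonic range

### A. A quantum chain that conducts more than one quantum

We set $\hbar=k_B=1$ and take a uniform infinite chain with band $(0,\omega_m)$. Its left half is the left reservoir, which has one channel. The right reservoir consists of the right half together with a second, pinned, semi-infinite chain with band $(\Omega_1,\Omega_2)$.

Let $y$ be the displacement of the end particle of the second chain, and let $u$ be a multiple of $x_1-x_{-1}$. We add the bounded local potential

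$$V_1=2\lambda\delta^{-3}\sin(\delta y)\,[1-\cos(\delta u)],\tag{22}$$

which becomes $\lambda yu^2$ for small $\delta$. Throughout, $\delta\le1$.

For $\lambda=0$ we have $u=u_++u_-$, where the right-moving part $u_+$ is at temperature $T_L$ and the left-moving part $u_-$ is at $T_R$. Their correlation functions are

$$D_\pm(t)=\langle u_\pm(t)u_\pm(0)\rangle=\int_0^{\omega_m}d\omega\,\rho(\omega)\left[(1+f_{L,R})e^{-i\omega t}+f_{L,R}\,e^{i\omega t}\right].\tag{23}$$

The weight $\rho$ is proportional to $\sin^2q/(\omega v)$, where $v$ is the group velocity. We normalize $u$ so that $\rho=\omega\sqrt{1-\omega^2/\omega_m^2}$. The correlation $D_y$ of the free field $y_0$ has the same form, with $f_R$ and a weight $\sigma(\Omega)\propto\sqrt{(\Omega^2-\Omega_1^2)(\Omega_2^2-\Omega^2)}$. The temperatures and the second chain are held fixed below, while $\omega_m$ is taken large.

**Control of the expansion:** The Heisenberg equations are

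$$u(t)=u_+(t)+u_-(t)-\int_{-\infty}^tds\,g_u(t-s)\,\partial_uV_1(s),\qquad y(t)=y_0(t)-\int_{-\infty}^tds\,g_y(t-s)\,\partial_yV_1(s),\tag{24}$$

with $g_u=4\int d\omega\,\rho\sin\omega t$ and $g_y=2\int d\Omega\,\sigma\sin\Omega t$. Because of the square-root band edges, $g_u$, $\dot g_u$ and $g_y$ decay as $t^{-3/2}$ and are integrable.

The forces are finite sums of exponentials of $i\delta u$ and $i\delta y$. For self-adjoint $A$ and bounded self-adjoint $B$, Duhamel's formula gives, in operator norm,

$$\|e^{i(A+B)}-e^{iA}\|_{\rm op}\le\|B\|_{\rm op},\qquad\Big\|e^{i(A+B)}-e^{iA}-i\int_0^1ds\,e^{isA}Be^{i(1-s)A}\Big\|_{\rm op}\le\tfrac12\|B\|_{\rm op}^2 .$$

By the first inequality, Eq. (24) is a contraction for small $\lambda$, as in Ref. [14]. It has a unique stationary solution at bounded distance from the free fields, so here the steady state need not be assumed.

Let $\mathcal H_-$ be the energy of the left-moving modes. Energy added to these modes goes to the left reservoir. Hence $J=J_0-\langle\dot{\mathcal H}_-\rangle$, where $J_0=\int_0^{\omega_m}d\omega\,\omega(f_L-f_R)/2\pi$. We have

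$$\dot{\mathcal H}_-=-\tfrac12\{w,\partial_uV_1\},\qquad w(t)=i[\mathcal H_-,u]=\dot u_-(t)-\tfrac12\int_{-\infty}^tds\,\dot g_u(t-s)\,\partial_uV_1(s).$$

We expand this using Eq. (24) and the second inequality. The terms beyond second order contribute at most $C\lambda^3\delta^{-9}\omega_m^k$, where $C$ and $k$ are constants. This is because $\langle\dot u_-^2\rangle$ and the integrals of $|g_u|$ and $|\dot g_u|$ grow only as powers of $\omega_m$.

The first-order term vanishes. The second-order term is the golden-rule expression, evaluated in the free Gaussian state:

$$\int dt\,\langle V_1(t)[\mathcal H_-,V_1(0)]\rangle_0=\frac{4\lambda^2}{\delta^4}\,e^{-\delta^2\langle u^2+y^2\rangle_0}\int dt\,\sinh(\delta^2D_y)\,\sinh[\delta^2(D_++D_-)]\;i\dot D_-.\tag{25}$$

For $\delta^2\langle u^2+y^2\rangle_0\le1$, this equals $4\lambda^2\int dt\,D_y(D_++D_-)\,i\dot D_-$ up to an error $C\lambda^2\delta^2\omega_m^k$, with $k$ increased if necessary. To bound the error we expand the hyperbolic functions and apply Parseval's identity to $D_++D_-$ and $\dot D_-$.

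**The excess current:** Detailed balance at temperature $T_R$ gives $\int dt\,D_yD_-\dot D_-=0$. We can thus replace $D_++D_-$ by $D_+-D_-=2\int d\omega\,\rho\,(f_L-f_R)\cos\omega t$. Extend $\rho$ and $\sigma$ as odd functions and use $f(-\omega)=-1-f(\omega)$. Up to the two errors above, the time integral gives $J-J_0=\lambda^2\Delta$, with

$$\Delta=8\pi\int_0^{\omega_m}d\omega\,\rho(\omega)\,[f_L(\omega)-f_R(\omega)]\int_{-\infty}^\infty d\Omega\,\sigma(\Omega)\,(\Omega-\omega)\rho(\Omega-\omega)\,[f_R(\Omega-\omega)-f_R(\Omega)].\tag{26}$$

As $\omega_m\to\infty$ we have $\rho\to\omega$, and $\Delta$ tends to a limit $\Delta_\infty$ by dominated convergence. We differentiate $\Delta_\infty$ with respect to $T_L$ at $T_L=T_R=T$, using

$$f(\omega)[1+f(\omega)]\,[f(\Omega-\omega)-f(\Omega)]=\frac1{8\sinh\frac\omega{2T}\,\sinh\frac{\Omega-\omega}{2T}\,\sinh\frac\Omega{2T}}.$$

The terms with negative $\Omega$ combine with the others to extend the $\omega$ integral over the whole line. That integral is

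$$\int_{-\infty}^\infty\frac{\omega^2(\Omega-\omega)^2\,d\omega}{\sinh\frac\omega{2T}\sinh\frac{\Omega-\omega}{2T}}=\frac{2\int_0^\Omega\omega^2(\Omega-\omega)^2d\omega-16\,\Omega\int_0^\infty\omega^3f\,d\omega}{\sinh\frac\Omega{2T}},$$

where we used $\coth a+\coth b=\sinh(a+b)/(\sinh a\sinh b)$ and $\coth(\omega/2T)={\rm sgn}(\omega)[1+2f(|\omega|)]$. The result is

$$\frac{\partial\Delta_\infty}{\partial T_L}=\frac\pi{15T^2}\int_{\Omega_1}^{\Omega_2}d\Omega\,\sigma(\Omega)\,\frac{\Omega\,[\Omega^4-(2\pi T)^4]}{\sinh^2(\Omega/2T)}.\tag{27}$$

So $\Delta_\infty>0$ if $\Omega_1>2\pi T_R$ and $T_L$ is slightly above $T_R$.

Now choose $\delta=\omega_m^{-k}$ and $\lambda=\omega_m^{-11k}$, and let $\omega_m$ grow. Both errors are then $o(\lambda^2)$. So is the exponentially small difference between $J_0$ and its infinite-band value. Restoring units, for all large enough $\omega_m$ we have

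$$J>\frac{\pi k_B^2}{12\hbar}\,(T_L^2-T_R^2).\tag{28}$$

The single channel of the left reservoir carries more heat than a perfectly transmitting channel of infinite bandwidth.

The mechanism is that of an absorption refrigerator [17]. A hot right-moving phonon combines with a cold left-moving one to create a phonon of the second chain. The stream returning to the left reservoir is thereby cooled below $T_R$. There is no conflict with Pendry's bound on the flux emitted by a reservoir [18], since $J\le\langle I^{\rm in}_L\rangle$ still holds.

### B. Classical chains at the two ends of the bound

We now take a classical uniform chain with unit masses and springs, and set $k_B=1$ and $r_l=x_{l+1}-x_l$. The particles $l\le0$ form the left reservoir. Its band is $0<\omega<2$, so $c=1/2\pi$ and $\kappa_L=1/\pi$. The particles $l=1,\dots,N$ obey

$$\dot p_l=r_l-r_{l-1}-\sum_m\gamma_{lm}(X)\,p_m+\eta_l,\tag{29}$$

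where $\gamma(X)$ is a smooth, bounded, positive definite matrix and $\eta$ is white noise with covariance $2T_R\gamma$.

Every such equation comes from a Hamiltonian model with a harmonic right reservoir. By Nash's embedding theorem [19], there are finitely many smooth functions $U_j(X)$ with $\gamma=\sum_j\nabla U_j\nabla U_j^T$. Tying the end of a semi-infinite string of unit impedance to each $U_j(X)$ produces Eq. (29) [20]. The strings are Ohmic, so $\kappa_R=\infty$, and Eq. (3) reads $0\le\kappa\le2\kappa_L$. We retain the assumption of Sec. II. The idea of designing a noise around a conserved quantity is taken from Ref. [21].

**A bound on the noise:** In equilibrium at $T=1$, the $p_l$ and $r_l$ are independent unit Gaussians. The generator of the dynamics is $\mathcal A+\mathcal S$, where $\mathcal A$ is the Liouville operator of the harmonic chain and $\mathcal S=\sum\gamma_{lm}(\partial_{p_l}-p_l)\partial_{p_m}$. The time-reversed process has generator $-\mathcal A+\mathcal S$. Let $\mathcal D(F)=\langle\partial_pF\cdot\gamma\,\partial_pF\rangle$.

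We use the standard forward–backward martingale estimate [22]. For a smooth local function $F$, the quantities

$$Y=F_t-F_0-\int_0^t(\mathcal A+\mathcal S)F\,ds,\qquad Y^*=F_0-F_t-\int_0^t(-\mathcal A+\mathcal S)F\,ds$$

each have variance $2t\mathcal D(F)$, by Itô's formula. Their half-difference gives $\int\mathcal AF\,ds$ up to boundary terms, and their half-sum gives $-\int\mathcal SF\,ds$. Since $\|O\|^2=\lim t^{-1}{\rm Var}\int_0^tO\,ds$, we get

$$\|\mathcal AF\|^2\le2\mathcal D(F),\qquad\|\mathcal SF\|^2\le2\mathcal D(F).\tag{30}$$

**A chain with $\kappa\to2\kappa_L$:** We close the chain with a wall, $x_{N+1}=0$. Choose a finite real sequence $u_j$ with $\sum_ju_j=0$, and put

$$\bar p_l=\sum_ju_jp_{l+j},\qquad\bar r_l=\sum_ju_jr_{l+j}.$$

These filtered variables obey the equations of the harmonic chain under $\mathcal A$. This gives the conservation law

$$\mathcal A[\bar p_l(\bar r_l+\bar r_{l-1})]=\Pi_l-\Pi_{l-1},\qquad\Pi_l=\bar r_l^2+\bar p_l\bar p_{l+1}.\tag{31}$$

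Unlike the energy current, $\Pi$ counts incoming and outgoing waves with the same sign. Consider a wave $x_l={\rm Re}\,[(Ae^{iql}+Be^{-iql})e^{-i\omega t}]$ in the left reservoir. The time average of $\Pi_l$ is $\sin^2q\,|\hat u(q)|^2(|A|^2+|B|^2)$, where $\hat u=\sum_ju_je^{iqj}$. The incoming and outgoing energy fluxes are $\frac12\omega\sin q\,|A|^2$ and $\frac12\omega\sin q\,|B|^2$. Evanescent waves do not contribute, since the average is independent of $l$ and they decay. In any steady state we therefore have, inside the left reservoir,

$$\langle\Pi\rangle=\langle I_g^{\rm in}\rangle+\langle I_g^{\rm out}\rangle,\qquad g(\omega)=2\cos(q/2)\,|\hat u(q)|^2 .\tag{32}$$

In this subsection all weights refer to the left channel. Trigonometric polynomials approximate uniformly any continuous even function of $q$ that vanishes at $q=0$. We can thus choose $u_j$ so that $\zeta^2=\int_0^2(1-g)^2d\omega/2\pi$ is as small as we like. We fix this choice. The constants $C$ below depend only on it.

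Next we choose $\gamma$ so that $\langle\Pi\rangle$ hardly responds to $T_L$. Put $z_l=\sum_j\big(\sum_{i\ge j}u_i\big)p_{l+j}$. This is a finite sum, and $\mathcal Az_l=\bar r_l$. Hence

$$\Pi_l=\mathcal A(z_l\bar r_l)+K_l,\qquad K_l=\bar p_l\bar p_{l+1}-z_l(\bar p_{l+1}-\bar p_l),$$

where $K_l$ contains only momenta.

Let $d$ be such that $\bar p_l,\bar p_{l+1},\bar r_l,\bar r_{l-1}$ and $z_l$ involve only particles within distance $d$ of $l$. Take $N=\ell+5d$ and $\Lambda=\{3d+1,\dots,3d+\ell\}$. Define a profile $h_l$ as follows. It is zero for $l\le-d$ and one for $-d<l\le3d+1$. It then falls to zero with $h_l-h_{l+1}=1/\ell$ for $l\in\Lambda$. Set

$$F_1=\sum_lh_l\,\bar p_l(\bar r_l+\bar r_{l-1}),\qquad F_2=\frac1\ell\sum_{l\in\Lambda}z_l\bar r_l,\qquad p\cdot\mathsf Bp=\frac1\ell\sum_{l\in\Lambda}K_l,$$

with $\mathsf B$ symmetric. Summing Eq. (31) by parts gives

$$\Pi_{-d}=\mathcal AF_2-\mathcal AF_1+p\cdot\mathsf Bp.\tag{33}$$

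Let $Q$ be the projector on the sites $2d<l\le N$, and let $s=Q\,\partial_pF_1$. The vector $s$ depends only on the system coordinates $X$. We choose

$$\gamma=\varepsilon\,\mathbb 1+Q-\frac{ss^T}{|s|^2+\varepsilon},\qquad\varepsilon=\ell^{-3/2}.\tag{34}$$

On the range of $Q$ this friction is of order one in all directions but one. The exception is the direction that changes $F_1$. We estimate the three terms of Eq. (33) in turn.

First, $s\cdot[Q-ss^T/(|s|^2+\varepsilon)]\,s\le\varepsilon$, and therefore $\mathcal D(F_1)\le\varepsilon\langle|\partial_pF_1|^2\rangle+\varepsilon\le C\varepsilon\ell$.

Second, $\gamma\le2$, so that $\mathcal D(F_2)\le C/\ell$.

Third, $\mathsf B=Q\mathsf BQ$ is a banded matrix with entries of order $1/\ell$. Hence $\|\mathsf B\|_{\rm op}\le C/\ell$ and ${\rm Tr}\,\mathsf B^2\le C/\ell$. Let $\mathsf E(X)$ solve $\gamma\mathsf E+\mathsf E\gamma=\mathsf B$, and put $F_3=-p\cdot\mathsf Ep$. Then $\mathcal SF_3=p\cdot\mathsf Bp-{\rm Tr}\,\mathsf B$. On the range of $Q$, all eigenvalues $\gamma_a$ of $\gamma$ exceed one, except possibly the one along $s$, which exceeds $\varepsilon$. In this eigenbasis,

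$$\mathcal D(F_3)=2\Big\langle\sum_{a,b}\frac{\mathsf B_{ab}^2}{\gamma_a+\gamma_b}\Big\rangle\le2\,{\rm Tr}\,\mathsf B^2+\frac{\|\mathsf B\|^2_{\rm op}}\varepsilon\le C\Big(\frac1\ell+\frac1{\varepsilon\ell^2}\Big).$$

Equations (30) and (33) now give $\|\Pi_{-d}\|\le C\ell^{-1/4}$.

By Eqs. (8) and (32), $J=\langle I^{\rm in}_{1+g}\rangle-\langle\Pi_{-d}\rangle-\langle I^{\rm out}_{1-g}\rangle$. We differentiate this with respect to $T_L$. The first term gives $\int_0^2(1+g)\,d\omega/2\pi$, which is within $\zeta\sqrt{\kappa_L}$ of $2\kappa_L$. The other two are bounded by Eq. (21), with $\|I^{\rm out}_{1-g}\|=\zeta$ from Eq. (19). Thus

$$|\kappa-2\kappa_L|\le\sqrt{\kappa_L}\,\big(2\zeta+C\ell^{-1/4}\big).\tag{35}$$

Taking first $\zeta$ small and then $\ell$ large brings $\kappa$ arbitrarily close to $2\kappa_L$. By Eq. (20), $\mathcal T(\omega)\to2$ in mean square over the whole band.

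The coherent transmission can be made to vanish at the same time. Replace each $U_j$ by the pair $n^{-1}\cos nU_j$ and $n^{-1}\sin nU_j$. This changes neither $\gamma$ nor $\kappa$. The wave radiated into a string is the velocity of its end. Its power in the band $\omega<2$ is at most four times the mean square displacement of that end. The coherently transmitted power is a part of this, so $\int_0^2d\omega\,{\rm Tr}\,S_{RL}S_{RL}^\dagger=O(n^{-2})$.

**A chain with $\tau\to1$ and $\kappa\to0$:** Now let the chain continue to infinity on the right, where it forms part of the right reservoir. The bond energy $e_l=r_l^2/2+(p_l^2+p_{l+1}^2)/4$ satisfies $\mathcal Ae_l=j_l-j_{l+1}$, with $j_l=-p_l(r_l+r_{l-1})/2$. In the steady state $J=\langle j_0\rangle$.

Define $s(X)$ by $s\cdot p=\sum_{l=2}^{N-1}j_l$, and choose

$$\gamma=\gamma_0\Big[\frac{\mathbb 1}N+\frac{ss^T}{|s|^2+1}\Big],\qquad\gamma_0=N^{-3/4}.\tag{36}$$

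Then ${\rm Tr}\,\gamma\le2\gamma_0$. Let $F=\sum_lh_le_l$, where $h_l=0$ for $l<0$, $h_0=h_1=1$, and $h_l$ falls linearly to zero at $l=N-1$ and remains zero. With $F'=-p\cdot\gamma^{-1}s/(N-2)$ we have

$$j_0=\mathcal AF+\mathcal SF',\qquad\mathcal D(F)\le\langle{\rm Tr}\,\gamma\rangle\le2\gamma_0,\qquad\mathcal D(F')\le\frac{\langle|s|^2+1\rangle}{\gamma_0(N-2)^2}\le\frac C{\gamma_0N}.$$

Equations (21) and (30) give $\kappa\le CN^{-1/8}$.

To estimate $\tau$, let $\tilde x_l$ be the difference between the equilibrium motion and the motion of the perfect chain with the same incoming waves. This difference is a purely outgoing field, driven by the friction and the noise. The power it carries away equals the power fed into it, which is $\langle{\rm Tr}\,\gamma\rangle-\langle\tilde p\cdot\gamma p\rangle$.

On the $N$ sites of the system, $\langle|\tilde p|^2\rangle\le4N$ and $\langle|\gamma p|^2\rangle=\langle{\rm Tr}\,\gamma^2\rangle\le4\gamma_0^2$. The power is thus at most $2\gamma_0+4\gamma_0\sqrt N$. By the decomposition used in Eq. (10), it is at least $\int|\tau-1|^2d\omega/2\pi$. We conclude that

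$$\int_0^2d\omega\,|\tau(\omega)-1|^2\le CN^{-1/4},\qquad\kappa\le CN^{-1/8}.\tag{37}$$

For large $N$ this system is transparent to sound, in mean square over the band, and yet it is a thermal insulator.

## VI. Discussion

We have extended the relation of Das and Dhar between the energy transmittance and the transmission of plane waves to systems with arbitrary anharmonicity and reservoirs of arbitrary geometry. The Landauer formula remains exact if the squared amplitude is replaced by the energy transmission coefficient, Eqs. (14) and (16). The amplitudes in the steady state still confine the current, through Eq. (11). The equilibrium value of $\tau$, however, does not determine the linear conductance even approximately, as the two classical examples show. The unitarity bound on $\mathcal T$ is replaced by Eq. (20), and the maximum transmission limit by Eq. (3).

Equation (3) can be written as $1/\kappa\ge1/2\kappa_L+1/2\kappa_R$. The right side is the contact term that is subtracted in Simons' definition of the interface resistance [23]. The bound therefore says that this corrected resistance is never negative. It is attained by a perfect chain when $\kappa_L=\kappa_R$, and approached by the chain of Eq. (34) when $\kappa_R=\infty$.

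The same combination is known in two other settings. It is the largest electrical conductance of a junction between different quantum Hall edges, where it arises from Andreev-like reflection [24]. It also follows from reflection positivity for the energy transmission across a conformal interface [25]. In that case positivity of the averaged null energy restores the smaller bound corresponding to $\min(\kappa_L,\kappa_R)$ [26]. Our examples show that no such improvement holds without conformal invariance. The effect also differs from superballistic flow through a constriction [27], which relies on collisions inside the constriction. Here the channel is harmonic and can be arbitrarily long.

The general results, and the estimates for the classical chains, rest on the steady-state assumption of Sec. II. The quantum inequality (28) does not, but the excess established there is small. We have shown that the factor 2 is optimal using classical chains with a specially designed coupling to an Ohmic reservoir. Whether it can be approached at low temperatures, or with simple interatomic potentials, remains open.
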